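\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\M}{\mathbb{M}}

\begin{document}

\title{Universal contractions and constant vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A contraction is universal if it maximizes, among all contractions, the norm of every noncommutative *-polynomial. We give a short proof of the theorem of Herrero and Courtney--Sherman that some direct sum of nilpotent matrices is universal. The proof applies a truncated shift to a constant vector and counts coordinates. It uses no outside results, and it shows that for *-polynomials of degree $d$, nilpotent matrices of order at most $n$ recover the maximal norm up to the factor $\sqrt{1-2d/n}$. The same count produces an irreducible universal contraction and gives the corresponding inequality for row contractions.
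\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Call a Hilbert space contraction $T$ \textit{universal} if
\begin{equation}\label{E:univ}
\|q(S)\|\leq\|q(T)\|
\end{equation}
for all contractions $S$ and all noncommutative *-polynomials $q$. Condition \eqref{E:univ} says precisely that $q(T)\mapsto q(S)$ is well defined and extends to a unital *-homomorphism $C^*(T,I)\to C^*(S,I)$. All universal contractions therefore generate the same unital $C^*$-algebra, which we denote by $\A$, as in the paper of Courtney and Sherman \cite{CS}.

Our aim is a simpler proof of the central result \cite[Theorem 5.1]{CS}: the algebra $\A$ is separated by finite-dimensional representations in which the generator is nilpotent. Equivalently, a direct sum of nilpotent matrices can be a universal contraction. We prove this in Section \ref{S:nilp}, in a quantitative form (Theorem \ref{T:main} and Corollary \ref{C:sum}).

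Three proofs are presented in \cite[Section 5]{CS}. One extracts the result from a stronger approximation theorem of Herrero \cite[Corollary 4.8]{Her}. Another combines the Apostol--Foia\c{s}--Voiculescu description of norm limits of nilpotents \cite{AFV} with Shulman's lifting theorem \cite{Shu}. The most elementary one tensors finite compressions of a universal contraction with Jordan blocks. It uses the numerical radius of a Jordan block \cite{HH} to choose a new basis, shows that in this basis the block almost splits off a scalar near $1$, carries the error through $q$ by a Lipschitz estimate, and finishes with a strong* limit.

Shifts have since been used for related purposes. For commuting tuples and analytic functions, Hartz reduces to the nilpotent case by tensoring with the unilateral shift and then truncating; see \cite[Section 4.1]{HW}, and see \cite{Kne} for another proof and the history, including work of Cole. Clou\^{a}tre and Dor-On \cite{CD} obtain finite-dimensional approximations from semigroup coactions in a similar spirit. Hartz's device can be adapted to the present problem, with the help of a character of the Toeplitz algebra and a strong* approximation by compressions.

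Our matrices are also compressions tensored with Jordan blocks, and we claim no novelty for them. The subspace to which we compress is the one in \cite[Theorem 3.1]{CS}, which goes back to Fritz--Netzer--Thom \cite[Lemma 2.7]{FNT} and Choi \cite{Cho}. The simplification lies in the verification. On a constant vector, a *-polynomial in our matrix gives \textit{exactly} the desired value in all but $2d$ coordinates. This is the familiar F{\o}lner principle that a long interval has a negligible boundary, and it replaces all the analysis described above. No spectral theory, perturbation estimate, or operator topology is needed, and residual finite dimensionality of $\A$ comes out of the same induction. We have not seen the resulting inequality \eqref{E:quant} elsewhere.

The argument also shortens the proofs of three companion results from \cite{CS}. Theorem \ref{T:lambda} replaces the spectrum $\{0\}$ by any point of the open disk. In Section \ref{S:irr} we exhibit an irreducible universal contraction, and in Section \ref{S:row} we treat row contractions.

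We write $\M_k$ for the algebra of complex $k\times k$ matrices, $\D$ for the open unit disk, and $u_j$ for the $j$th coordinate of a vector $u$ in an orthogonal direct sum. A \textit{*-monomial} is a word in $z$ and $z^*$, the empty word being the identity. A \textit{noncommutative *-polynomial} of degree at most $d$ is a linear combination of *-monomials of length at most $d$.

\section{Nilpotent representations of $\A$ and a von Neumann-type inequality}\label{S:nilp}

We begin with the main inequality. Its second assertion is the inequality stated in \cite[Theorem 5.1]{CS}.

\begin{theorem}\label{T:main}
Let $S$ be a Hilbert space contraction and $q$ a noncommutative *-polynomial of degree at most $d$. For every integer $n>2d$,
\begin{equation}\label{E:quant}
\sqrt{1-\tfrac{2d}{n}}\;\|q(S)\|\leq\sup\{\|q(N)\|: N\in\M_k,\ k\leq 2^{d+1}n,\ \|N\|\leq1,\ N^n=0\}.
\end{equation}
In particular,
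\begin{equation}\label{E:qual}
\|q(S)\|\leq\sup\{\|q(N)\|: N\in\M_k,\ \|N\|\leq 1,\ N^k=0,\ k\geq1\}.
\end{equation}
\end{theorem}

\begin{proof}
Fix a unit vector $\xi$. Let $F$ be the span of the vectors $w(S)\xi$, where $w$ runs over the *-monomials of length at most $d$, and let $P$ be the orthogonal projection onto $F$. Then $\dim F<2^{d+1}$. Define $N$ on the orthogonal sum $F^n$ by
$$N(u_1,\dots,u_n)=(0,PSu_1,\dots,PSu_{n-1}).$$
This is a contraction with $N^n=0$, and
\begin{equation}\label{E:local}
(Nu)_j=PSu_{j-1},\qquad (N^*u)_j=PS^*u_{j+1}\qquad(1<j<n).
\end{equation}

Put $v=(\xi,\dots,\xi)$. If $w$ is a *-monomial of length $\ell\leq d$, then
\begin{equation}\label{E:claim}
(w(N)v)_j=w(S)\xi\qquad(\ell<j\leq n-\ell).
\end{equation}
This is clear for $\ell=0$. Suppose it holds for a word $w$ of length $\ell<d$, and let $\ell+1<j\leq n-\ell-1$. Coordinates $j-1$ and $j+1$ of $w(N)v$ both equal $w(S)\xi$, so by \eqref{E:local} the $j$th coordinates of $Nw(N)v$ and $N^*w(N)v$ are $PSw(S)\xi$ and $PS^*w(S)\xi$. By the choice of $F$ we may erase $P$, which completes the induction.

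Thus at least $n-2d$ coordinates of $q(N)v$ equal $q(S)\xi$, and so
$$(n-2d)\,\|q(S)\xi\|^2\leq\|q(N)v\|^2\leq n\,\|q(N)\|^2.$$
Taking the supremum over $\xi$ gives \eqref{E:quant}, and letting $n\to\infty$ gives \eqref{E:qual}.
\end{proof}

The other formulations of the theorem follow at once.

\begin{corollary}\label{C:sum}
Some countable direct sum of nilpotent matrices is a universal contraction. Hence $\A$ has a separating family of finite-dimensional representations, each sending the generator to a nilpotent contraction.
\end{corollary}

\begin{proof}
For each $k$, choose a countable dense subset of the nilpotent contractions in $\M_k$, and let $T$ be the direct sum of all the chosen matrices. By continuity, $\|q(T)\|$ equals the supremum in \eqref{E:qual}, so $T$ is universal. The restrictions to the summands separate the elements of $C^*(T,I)=\A$.
\end{proof}

Some loss in \eqref{E:quant} is unavoidable, although we do not claim that our factor is optimal.

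\begin{example}
As in \cite[Example 5.2]{CS}, take $q(z)=z+z^*$, so that $\|q(I)\|=2$. Haagerup and de la Harpe \cite{HH} proved that a contraction $N$ with $N^n=0$ has numerical radius at most $\cos\frac{\pi}{n+1}$. Hence $\|q(N)\|\leq2\cos\frac{\pi}{n+1}<2$, and no fixed order of nilpotency suffices even in degree one.
\end{example}

We close the section with \cite[Theorem 5.11]{CS}. The proofs indicated there rely on \cite{Her}, or on \cite{AFV} and \cite{LS14}. It is enough to apply an automorphism of the disk.

\begin{theorem}\label{T:lambda}
Let $\lambda\in\D$. Some countable direct sum of matrices, each with spectrum $\{\lambda\}$, is a universal contraction. Hence $\A$ is separated by finite-dimensional representations in which the generator has spectrum $\{\lambda\}$.
\end{theorem}

\begin{proof}
Let $\varphi(z)=(\lambda-z)/(1-\bar\lambda z)$, so that $\varphi\circ\varphi$ is the identity. If $S$ is a contraction and $R=(I-\bar\lambda S)^{-1}$, then
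$$I-\varphi(S)^*\varphi(S)=(1-|\lambda|^2)\,R^*(I-S^*S)R\geq0,$$
so $\varphi(S)$ is a contraction too. Take $T=\bigoplus_i N_i$ from Corollary \ref{C:sum}. Then $\varphi(T)=\bigoplus_i\varphi(N_i)$, and each $\varphi(N_i)$ has spectrum $\{\varphi(0)\}=\{\lambda\}$. For any contraction $S$, the unital *-homomorphism sending $T$ to $\varphi(S)$ sends $\varphi(T)$ to $\varphi(\varphi(S))=S$. So $\varphi(T)$ is universal.
\end{proof}

\section{An irreducible universal contraction}\label{S:irr}

Courtney and Sherman show in \cite[Theorem 2.5]{CS} that $\A$ is primitive. Following Choi \cite{Cho}, they make two compact perturbations of a direct sum of matrices, after checking that such perturbations preserve universality as long as the result is a contraction. They also observe that a shift with scalar weights is never universal. With operator weights the situation is different: the proof of Theorem \ref{T:main} needs only a long run of equal weights, so we can spend the first two weights on irreducibility. Our computation of the reducing subspaces is the standard one for such shifts; compare Lambert \cite{Lam}.

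For each $k$, choose a countable set of invertible contractions that is dense in the unit ball of $\M_k$. Let $A$ be the direct sum of all these matrices, regarded as an operator on $\ell^2$. It has dense range, and it is universal by \eqref{E:qual}. Let $E$ be the projection of $\ell^2$ onto the line through $e=(1,\frac12,\frac13,\dots)$, and put
$$B=\operatorname{diag}(1,\tfrac12,\tfrac13,\dots),\qquad C=\tfrac12(I+E).$$
These are positive contractions with dense range.

\begin{theorem}\label{T:irr}
The operator on $\bigoplus_{j\geq-1}\ell^2$ given by
$$T(u_{-1},u_0,u_1,u_2,\dots)=(0,Bu_{-1},Cu_0,Au_1,Au_2,\dots)$$
is an irreducible universal contraction. In particular, $\A$ is primitive.
\end{theorem}

\begin{proof}
Write $(Tu)_{j+1}=W_ju_j$. The weights $W_j$ are contractions, so $T$ is a contraction. For $j>1$ we have $(Tu)_j=Au_{j-1}$ and $(T^*u)_j=A^*u_{j+1}$, which is \eqref{E:local} with $N=T$, $S=A$, and $P=I$. Let $q$ have degree at most $d$ and let $n>2d$. Given a unit vector $\xi\in\ell^2$, set $v_j=\xi$ for $1\leq j\leq n$ and $v_j=0$ otherwise. The induction for \eqref{E:claim} gives $(q(T)v)_j=q(A)\xi$ for $d<j\leq n-d$, whence
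$$(n-2d)\,\|q(A)\xi\|^2\leq n\,\|q(T)\|^2.$$
Letting $n\to\infty$ and varying $\xi$, we get $\|q(A)\|\leq\|q(T)\|$. So $T$ is universal.

Now let $Q$ be an orthogonal projection commuting with $T$, and hence with $T^*$. Each $W_j^*$ is injective, so $\ker T^{*k}$ is the sum of the first $k$ copies of $\ell^2$. These kernels reduce $Q$, so $Q=\bigoplus_j Q_j$, and
\begin{equation}\label{E:inter}
Q_{j+1}W_j=W_jQ_j\qquad(j\geq-1).
\end{equation}
Since $Q$ commutes with $(T^*T)^{1/2}=B\oplus C\oplus\cdots$, the projection $Q_{-1}$ commutes with $B$, and $Q_0$ commutes with $C$. Then \eqref{E:inter} gives $Q_0B=Q_{-1}B$, so $Q_0=Q_{-1}$. This projection is diagonal because it commutes with $B$, and it has $e$ as an eigenvector because it commutes with $E$. No coordinate of $e$ vanishes, so $Q_0$ is $0$ or $I$. As the weights have dense range, \eqref{E:inter} forces every $Q_j$ to be the same scalar.
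\end{proof}

\section{Row contractions}\label{S:row}

A tuple $S=(S_1,\dots,S_m)$ of operators, not necessarily commuting, is a \textit{row contraction} if $\sum_iS_iS_i^*\leq I$. Let $\R_m$ be the universal unital $C^*$-algebra of such a tuple. By \cite[Theorem 7.4]{CS}, $\R_m$ is separated by finite-dimensional representations in which each generator is nilpotent. The proof there uses \cite{AFV} and a projectivity theorem of Loring and Shulman \cite{LS12}. Our argument applies directly, and it makes the generators jointly nilpotent.

\begin{theorem}\label{T:row}
Let $S=(S_1,\dots,S_m)$ be a row contraction, $q$ a noncommutative *-polynomial in $m$ variables of degree at most $d$, and $n>2d$. Then
\begin{equation}\label{E:row}
\sqrt{1-\tfrac{2d}{n}}\;\|q(S_1,\dots,S_m)\|\leq\sup\|q(N_1,\dots,N_m)\|,
\end{equation}
where the supremum is over row contractions of matrices of size at most $(2m)^{d+1}n$ such that $N_{i_1}N_{i_2}\cdots N_{i_n}=0$ for all $i_1,\dots,i_n$. Consequently $\R_m$ has a separating family of finite-dimensional representations in which the generators are jointly nilpotent.
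\end{theorem}

\begin{proof}
Fix a unit vector $\xi$. Let $P$ be the projection onto the span $F$ of the vectors $w(S)\xi$, where $w$ is a word of length at most $d$ in the $m$ variables and their adjoints. Then $\dim F<(2m)^{d+1}$. On $F^n$ define
$$N_i(u_1,\dots,u_n)=(0,PS_iu_1,\dots,PS_iu_{n-1}).$$
Any product of $n$ of these operators is zero. The operator $\sum_iN_iN_i^*$ is block diagonal, with blocks equal to $0$ or to $\sum_iPS_iPS_i^*|_F\leq I$, so $(N_1,\dots,N_m)$ is a row contraction. Formula \eqref{E:local} holds for each pair $N_i,S_i$. Hence the same induction gives \eqref{E:claim} for words in $m$ variables, and counting coordinates gives \eqref{E:row}.

Letting $n\to\infty$, we see that the direct sum of a countable family of jointly nilpotent matrix row contractions, dense among such tuples in each size, maximizes the norm of every $q$. It therefore generates $\R_m$, and the restrictions to its summands form the required family.
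\end{proof}

\begin{remark}
Theorem \ref{T:row} includes the nilpotent part of the Popescu--von Neumann inequality for *-polynomials in \cite[Corollary 7.6]{CS}. The factor lost in \eqref{E:row} depends neither on the number of variables nor on the coefficients of $q$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AFV} C. Apostol, C. Foia\c{s}, and D. Voiculescu, \textit{On the norm-closure of nilpotents. II}, Rev. Roumaine Math. Pures Appl. \textbf{19} (1974), 549--557.

\bibitem{Cho} M.-D. Choi, \textit{The full $C^*$-algebra of the free group on two generators}, Pacific J. Math. \textbf{87} (1980), 41--48.

\bibitem{CD} R. Clou\^{a}tre and A. Dor-On, \textit{Finite-dimensional approximations and semigroup coactions for operator algebras}, arXiv:2101.09776.

\bibitem{CS} K. Courtney and D. Sherman, \textit{The universal $C^*$-algebra of a contraction}, J. Operator Theory \textbf{84} (2020), 153--184; arXiv:1811.04043.

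\bibitem{FNT} T. Fritz, T. Netzer, and A. Thom, \textit{Can you compute the operator norm?}, Proc. Amer. Math. Soc. \textbf{142} (2014), 4265--4276.

\bibitem{HH} U. Haagerup and P. de la Harpe, \textit{The numerical radius of a nilpotent operator on a Hilbert space}, Proc. Amer. Math. Soc. \textbf{115} (1992), 371--379.

\bibitem{HW} M. Hartz and Y. Wang, \textit{On the Schur--Agler norm}, arXiv:2602.14047.

\bibitem{Her} D. A. Herrero, \textit{Quasidiagonality, similarity and approximation by nilpotent operators}, Indiana Univ. Math. J. \textbf{30} (1981), 199--233.

\bibitem{Kne} G. Knese, \textit{Testing von Neumann inequalities with nilpotent matrices}, arXiv:2501.15671.

\bibitem{Lam} A. Lambert, \textit{Unitary equivalence and reducibility of invertibly weighted shifts}, Bull. Austral. Math. Soc. \textbf{5} (1971), 157--173.

\bibitem{LS12} T. A. Loring and T. Shulman, \textit{Noncommutative semialgebraic sets in nilpotent variables}, New York J. Math. \textbf{18} (2012), 361--372.

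\bibitem{LS14} T. A. Loring and T. Shulman, \textit{Lifting algebraic contractions in $C^*$-algebras}, Oper. Theory Adv. Appl. \textbf{233} (2014), 85--92.

\bibitem{Shu} T. Shulman, \textit{Lifting nilpotent contractions}, Bull. Lond. Math. Soc. \textbf{40} (2008), 1002--1006.

\end{thebibliography}

\end{document}
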